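\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Integral Riemann-Roch formulae for Torelli groups]{Integral Riemann-Roch formulae and the orders\\ of Morita-Mumford classes on Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akita's integral Riemann-Roch formulae hold for cyclic subgroups of mapping class groups, but they are false in general. We prove them, in a sharper form, for the Torelli group of every genus: the numerator of $B_{2k}/(2k(2k-1))$ annihilates the Morita-Mumford class $e_{2k-1}$. We then show that this number is the exact order of $e_{2k-1}$ in genus at least $16k$.
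\end{abstract}
\maketitle

\section{Introduction}
Fix $g\geq 2$. We write $\Gamma_g$ for the mapping class group of a closed oriented surface $\Sigma_g$ of genus $g$, and $\I_g$ for the Torelli group, the kernel of the homology representation $\Gamma_g\to Sp(2g,\Z)$. The group $H^{2n}(\Gamma_g;\Z)$ contains the Morita-Mumford class $e_n$, which is built from the tangent bundle along the fibers, and the Newton class $s_n$, which is pulled back from $Sp(2g,\Z)$. Mumford \cite{mumford} and Morita \cite{morita} deduced from the Riemann-Roch theorem for families that
\begin{equation}\label{eq-GRR}
s_{2k-1}=\frac{B_{2k}}{2k}\,e_{2k-1}\quad\text{in }H^{4k-2}(\Gamma_g;\Q).
\end{equation}
Write $B_{2k}/2k=N'_{2k}/D'_{2k}$ in lowest terms. Akita \cite{akita} proposed that \eqref{eq-GRR} remains true over $\Z$ once the denominator is cleared.

\begin{conj}[Akita]
$N'_{2k}e_{2k-1}=D'_{2k}s_{2k-1}$ in $H^{4k-2}(\Gamma_g;\Z)$.
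\end{conj}

Akita and Kawazumi \cite{AK} proved this equality on cyclic subgroups, and Kawazumi \cite{kawazumi} obtained a weaker form of it on hyperelliptic mapping class groups. Galatius, Madsen and Tillmann \cite{GMT} determined the divisibility of the stable classes $e_n$ modulo torsion. Madsen \cite{madsen} then showed that the conjecture is false. He also proved a substitute, which implies that the difference of the two sides is killed by $2p$ after localization at any prime $p$.

On the Torelli group the Newton classes vanish. Thus $e_{2k-1}$ becomes a torsion class there, and the conjecture predicts that $N'_{2k}$ kills it. Its order constrains every possible integral Riemann-Roch formula: if $a\,e_{2k-1}$ is pulled back from $Sp(2g,\Z)$, then $a$ is a multiple of this order. The even classes $e_{2k}$ have infinite order on $\I_g$ for large $g$. This was conjectured by Morita and was recently proved by Gaifullin \cite{gaifullin}, building on work of Kupers and Randal-Williams \cite{KRW}. In this paper we determine the orders of the odd classes. Put
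\[
\nu_k=\text{the numerator of }\ \frac{|B_{2k}|}{2k(2k-1)}\ =\ \frac{|N'_{2k}|}{\gcd(N'_{2k},\,2k-1)}.
\]

\begin{thm}\label{thm-upper}
For all $g\geq 2$ and $k\geq 1$ we have $\nu_k\,e_{2k-1}=0$ in $H^{4k-2}(\I_g;\Z)$. In particular, Akita's formulae hold on the Torelli group.
\end{thm}

\begin{thm}\label{thm-lower}
If $g\geq 16k$, then $e_{2k-1}\in H^{4k-2}(\I_g;\Z)$ has order exactly $\nu_k$. The same holds for the Torelli group of a surface with one marked point or one boundary component.
\end{thm}

For example, in large genus the classes $e_{11}$, $e_{15}$ and $e_{17}$ have orders $691$, $3617$ and $43867$. In contrast with the rational case, they do not come from the symplectic group. The factor $2k-1$ in the definition of $\nu_k$ does matter: for $k=574$, the prime $37$ divides both $N'_{2k}$ and $2k-1$. With Gaifullin's theorem on the even classes, we obtain the complete list of Morita-Mumford classes that vanish stably on the Torelli group.

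\begin{cor}
Let $n\geq 1$ and $g\geq 8n+8$. Then $e_n=0$ in $H^{2n}(\I_g;\Z)$ if and only if $n\in\{1,3,5,7,9,13\}$.
\end{cor}

The proof of Theorem \ref{thm-upper} also shows that all the classes $e_n$ become highly divisible on $\I_g$. Let
\[
M(r)=\prod_p p^{\,\sum_{i\geq 0}\lfloor r/p^i(p-1)\rfloor}
\]
be Minkowski's bound for the orders of the finite subgroups of $GL(r,\Q)$.

\begin{thm}\label{thm-div}
For all $g\geq2$ and $n\geq 1$, the class $e_n$ is divisible by $M(n+1)$ in $H^{2n}(\I_g;\Z)$. In particular, it vanishes in $H^{2n}(\I_g;\F_p)$ whenever $n\geq p-2$.
\end{thm}

So $e_2$ is divisible by $48$ and $e_4$ by $11520$, whereas the maximal divisor of an even class on the stable mapping class group, modulo torsion, is $2$ \cite{GMT}. We do not know whether Theorem \ref{thm-div} is sharp for even $n$, and we have not tried to optimize the bound $16k$.

The plan of the paper is the following. Section \ref{sec-def} fixes the definitions. In Section \ref{sec-one} we express the classes $e_n$ and the index bundle of the universal curve over $\I_g$ by classes of degree one, and we prove Theorem \ref{thm-div}. The idea of writing $e_n$ in terms of the Johnson homomorphism is due to Morita and to Kawazumi and Morita \cite{KM}; see \cite{salter} for its relation to cup products. What we add is the use of divided powers, and of the line bundle of the diagonal in $K$-theory. Theorem \ref{thm-upper} is proved in Section \ref{sec-upper}. In Section \ref{sec-lower} we deduce Theorem \ref{thm-lower} from Gaifullin's results and from a bound on the divisibility of relative Newton classes (Theorem \ref{thm-key}). That bound is proved in Section \ref{sec-cong}, by means of symplectic analogues of results of Calegari and Emerton \cite{CE} and Calegari \cite{calegari} on completed cohomology.

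\begin{notation}
Bernoulli numbers are normalized by
\[
\td(X):=\frac{X}{1-\exp(-X)}=1+\frac X2+\sum_{k\geq1}\frac{B_{2k}}{(2k)!}X^{2k},
\]
and $B_{2k}=N_{2k}/D_{2k}$ in lowest terms. Denominators are positive. We use two classical facts \cite[Chapter 15]{IR}. First, $D_{2k}$ is the product of the primes $p$ with $p-1\mid 2k$ (von Staudt-Clausen). Hence $N_{2k}$ is odd, and $D'_{2k}/D_{2k}=2k/\gcd(N_{2k},2k)$ is an even integer. Second, if $p-1\nmid 2k$, then $B_{2k}/2k\in\Zp$ and its residue modulo $p$ depends only on $2k$ modulo $p-1$ (Kummer). We write $L_m$ for the least common multiple of $1,\dots,m$.
\end{notation}

\section{Definitions}\label{sec-def}
Let $\pi:E\to B$ be an oriented $\Sigma_g$-bundle over a connected finite-dimensional CW complex. Let $e\in H^2(E;\Z)$ be the Euler class of its vertical tangent bundle and let $\xi$ be its Hodge bundle. Then $e_n=\pi_!(e^{n+1})$, and $s_n=s_n(\xi)$ is the $n$-th power sum of the Chern roots of $\xi$. The bundle $\xi$ is induced from the homological monodromy through the map
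\[
\eta:BSp(2g,\Z)\to BSp(2g,\R)\simeq BU(g).
\]

We write $K^*$ for representable complex $K$-theory, graded by $\Z/2$. It is oriented so that a line bundle $\lambda$ has Euler class $1-\bar\lambda$, and its Gysin maps carry a superscript $K$. Let $\Delta:E\to E\times_BE$ be the diagonal, let $\delta=\Delta_!(1)\in H^2(E\times_BE;\Z)$, and let $\mathcal L$ be the line bundle with $c_1(\mathcal L)=\delta$. Then
\begin{equation}\label{eq-index}
\Delta^*\delta=e,\qquad \Delta^K_!(1)=1-\mathcal L^{-1},\qquad \pi^K_!(1)=1-\bar\xi .
\end{equation}
The second formula holds because the diagonal is the transverse zero set of a section of $\mathcal L$. The third is the index theorem for families \cite{AS}; see \cite[\S3]{madsen}. Compactness of $B$ is not needed. Indeed $\Gamma_g$ has a classifying space with finite skeleta, so our bundle is pulled back from a finite complex.

Next let $\Lambda$ be the exterior algebra on a free abelian group $P$ of finite rank, placed in degree one, and let $\Lambda^+$ be its augmentation ideal. An even element $w\in\Lambda^+$ is a sum of commuting elements of square zero. Therefore its \emph{divided powers} $\gamma_j(w)=w^j/j!$ and its exponential $\exp(w)$ lie in $\Lambda$.

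We have $\Lambda=H^*(T;\Z)$ for a torus $T$, and the Chern character is a ring isomorphism of $K^*(T)$ onto $\Lambda$. A homomorphism $P\to H^1(X;\Z)$ is induced by a map $X\to T$, so it yields ring homomorphisms
\[
\phi_H:\Lambda\to H^*(X;\Z),\qquad \phi_K:\Lambda\to K^*(X).
\]
They have the following properties, which may be checked on $T$.
\begin{enumerate}
\item[(a)] If $r\in\Lambda$ has degree two, then $\phi_K(\exp r)$ is the class of the line bundle with first Chern class $\phi_H(r)$.
\item[(b)] Let $x=\sum_j x_j\in\Lambda$ with $\deg x_j=2j$. The Newton classes and the total Chern class of $\phi_K(x)$ are
\[
s_n(\phi_K(x))=n!\,\phi_H(x_n),\qquad
c(\phi_K(x))=\phi_H\exp\Big(\sum_{j\geq1}(-1)^{j-1}(j-1)!\,x_j\Big).
\]
\end{enumerate}

\section{Classes of degree one}\label{sec-one}
In this section and the next, $B$ is Torelli space, a manifold which is a classifying space for $\I_g$, and $\pi:E\to B$ is the universal bundle. The fundamental group of $E$ is the Torelli group $\I_{g,*}$ of a surface with one marked point. Cohomology has integer coefficients.

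\begin{lem}\label{lem-v}
There are classes $v_1,\dots,v_{2g}\in H^1(E)$ that restrict to a symplectic basis of $H^1(\Sigma_g)$.
\end{lem}
\begin{proof}
Let $a_1,b_1,\dots,a_g,b_g$ be a symplectic basis of $H=H_1(\Sigma_g)$. The restriction of the Johnson homomorphism $\I_{g,*}\to\bigwedge^3H$ to $\pi_1(\Sigma_g)$ induces the map $x\mapsto\pm x\wedge\sum_j a_j\wedge b_j$ on $H$ \cite{johnson}. For $j\neq i$, the coefficients of $a_i\wedge a_j\wedge b_j$ and $b_i\wedge a_j\wedge b_j$ recover the coefficients of $a_i$ and $b_i$ in $x$. Hence every homomorphism $\pi_1(\Sigma_g)\to\Z$ extends to $\I_{g,*}$.
\end{proof}

We number these classes so that $(v_{2i-1},v_{2i})$ are the dual pairs, and put $z=v_1v_2$. By the Leray-Hirsch theorem, $H^*(E)$ is free over $H^*(B)$ on
\[
\mathcal B=\{1,v_1,\dots,v_{2g},z\},
\]
and $\pi_!$ takes the coefficient of $z$. Moreover $H^*(E\times_BE)=H^*(E)\otimes_{H^*(B)}H^*(E)$, and $\pi_!\otimes1$ is the Gysin map of the second projection.

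\begin{lem}\label{lem-const}
The structure constants of $H^*(E)$ in the basis $\mathcal B$ lie in the subring of $H^*(B)$ generated by a finitely generated subgroup $P\subset H^1(B)$.
\end{lem}
\begin{proof}
Write
\[
v_iv_j=\omega_{ij}z+\sum_l\mu^l_{ij}v_l+q_{ij},
\]
where $(\omega_{ij})$ is the intersection matrix, $\mu_{ij}^l\in H^1(B)$ and $q_{ij}\in H^2(B)$. Reduce the coefficients modulo the ideal generated by $H^1(B)$. If $\omega_{ij}=0$, then $0=v_iv_j^2=q_{ij}v_j$, so $q_{ij}=0$ and $v_iv_j=0$. For $i\geq2$ it follows that $0=(v_1v_{2i-1})v_{2i}=q_{2i-1,2i}\,v_1$. Also $q_{12}=0$ by definition. Hence every $q_{ij}$ is a sum of products of classes of degree one.

Let $P$ be generated by the factors in these products and by the $\mu^l_{ij}$. We have $v_1z=v_2z=0$. For $i>2$ we have $v_iz=(v_iv_1)v_2$ and $\omega_{i1}=0$. So the span of $\mathcal B$ over the subring generated by $P$ is stable under multiplication by every $v_i$.
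\end{proof}

Let $\Lambda$ be the exterior algebra on $P$, and let $\Lambda_E$ be the exterior algebra on $P\oplus\bigoplus_i\Z v_i$. Section \ref{sec-def} gives compatible homomorphisms $\phi_H,\phi_K$ from $\Lambda$, $\Lambda_E$ and $\Lambda_E\otimes_\Lambda\Lambda_E$ to the cohomology and $K$-theory of $B$, $E$ and $E\times_BE$. It will be important to know which of our identities follow from relations of low degree. We therefore put
\[
J=\ker(\phi_H:\Lambda\to H^*(B)),\qquad A=\Lambda/J_0,
\]
where $J_0$ is the ideal generated by the homogeneous elements of $J$ of degree at most $6$.

The map $A\to H^*(B)$ is injective in degrees at most $6$. The structure constants have degree at most $4$, so they lift uniquely to $A$. They define a product on the free $A$-module $S$ with basis $\mathcal B$. Associativity, graded commutativity and the equations $v_i^2=0$, $v_1v_2=z$ amount to identities in $A$ of degree at most $6$, and so they hold. Thus $S$ is a graded commutative $A$-algebra, $H^*(E)=H^*(B)\otimes_AS$, and $\phi_H$ factors through a surjection $\Lambda_E\to S$.

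Let $\pi_!:S\to A$ take the coefficient of $z$. The pairing $\pi_!(ab)$ is perfect, since it is so modulo the nilpotent ideal $A^+$. Hence there is a unique $\delta_S\in S\otimes_AS$, of degree two, such that
\[
(\pi_!\otimes1)\big((a\otimes1)\,\delta_S\big)=a\qquad(a\in S).
\]
The same property characterizes $\delta$ over $H^*(B)$, so $\delta_S$ maps to $\delta$. We have
\begin{equation}\label{eq-diag}
(v_i\otimes1-1\otimes v_i)\,\delta_S=0,
\end{equation}
because this identity has degree three and holds in $H^*(E\times_BE)$. Note that the elements $v_i\otimes1-1\otimes v_i$ generate the kernel of the multiplication $S\otimes_AS\to S$.

Choose a lift $\tilde\delta\in\Lambda_E\otimes_\Lambda\Lambda_E$ of $\delta_S$ of degree two, and let $\tilde e\in\Lambda_E$ be its image under multiplication. Then $\phi_H(\tilde e)=e$ by \eqref{eq-index}. Divided powers are always formed in the exterior algebras, and we keep the same symbols for their images in quotient rings. We set
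\begin{equation}\label{eq-w}
w_n=\pi_!\big(\gamma_{n+1}(\tilde e)\big)\in A,\qquad\text{so that}\qquad e_n=(n+1)!\,\phi_H(w_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-div}]
Let $p$ be a prime. Choose $u\in\Lambda_E$ of degree $2p-2$ lifting $(\pi_!\otimes1)\gamma_p(\tilde\delta)\in S$. Since $\delta^p=(e^{p-1}\otimes1)\,\delta$, we have $p!\,\phi_H(u)=e^{p-1}$. For $m=\lfloor(n+1)/(p-1)\rfloor$ this gives
\[
e^{m(p-1)}=(p!)^m\,m!\,\phi_H(\gamma_m(u)).
\]
Hence $e^{n+1}$, and with it $e_n$, is divisible by $p^m\,m!$. This number has the same $p$-part as $M(n+1)$. An element divisible by several pairwise coprime integers is divisible by their product, and the theorem follows.
\end{proof}

We now treat the index bundle in the same way. The following integral Riemann-Roch formula is the main step towards Theorem \ref{thm-upper}.

\begin{pro}\label{pro-RR}
There is an element $x=\sum_jx_j\in\Lambda$, with $\deg x_j=2j$, such that $\phi_K(x)=\pi^K_!(1)$ and
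\begin{equation}\label{eq-RR}
L_{2k}\,\big(D_{2k}\,x_{2k-1}-N_{2k}\,w_{2k-1}\big)=0\quad\text{in }A
\end{equation}
for every $k\geq1$.
\end{pro}
\begin{proof}
\emph{Step 1: construction of $x$.} Let $V\subset\Lambda_E$ be the free $\Lambda$-module with basis $\mathcal B$. Let $\mathfrak a\subset\Lambda_E$ be the ideal generated by the elements $\exp(r)-1$, where $r$ has degree two and maps to zero in $S$. Then $\phi_K(\mathfrak a)=0$ by (a).

We claim that $\Lambda_E=V+\mathfrak a$. As $\Lambda^+$ is nilpotent, we may check this modulo $\Lambda^+$, that is, in the exterior algebra on the $v_i$. The kernel of the map from this algebra to $H^*(\Sigma_g)$ is complementary to the span of $\mathcal B$, and it is generated by the elements $r=v_iv_j-\omega_{ij}z$. For each of them, $\exp(r)-1$ lies in the image of $\mathfrak a$ and equals $r$ plus terms of higher degree. The claim follows by descending induction on the degree.

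We can thus choose an even element $C\in V\otimes_\Lambda V$ with
\[
C\equiv1-\exp(-\tilde\delta)\pmod{\mathfrak a\otimes\Lambda_E+\Lambda_E\otimes\mathfrak a}.
\]
The ideal $\mathfrak a$ maps to zero in $H^*(\Sigma_g)$. So, modulo $\Lambda^+$, the element $C$ is the diagonal class of $\Sigma_g\times\Sigma_g$ plus a multiple of $z\otimes z$, and this is a unimodular tensor. Consequently
\[
\Hom_\Lambda(V,\Lambda)\to V,\qquad f\mapsto(f\otimes1)C
\]
is an isomorphism, and it remains one after any extension of scalars. Let $f$ be the unique solution of
\begin{equation}\label{eq-f}
(f\otimes1)C=1.
\end{equation}
It is even, and we put $x=f(1)$.

Extend scalars along $\phi_K:\Lambda\to K^*(B)$. By the Leray-Hirsch theorem in $K$-theory, $V$ becomes $K^*(E)$ and $V\otimes_\Lambda V$ becomes $K^*(E\times_BE)$. By (a) and \eqref{eq-index}, $C$ becomes $\Delta^K_!(1)$. Now $\pi^K_!\otimes1$ is the Gysin map of the second projection, of which $\Delta$ is a section. Hence $\pi^K_!$ solves \eqref{eq-f}. By uniqueness, $\phi_K(x)=\pi_!^K(1)$.

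\emph{Step 2: a second description of $x$.} Fix $k$. It suffices to prove \eqref{eq-RR} after localization at each prime $p$, so we tensor all rings with $\Zp$. Let $\bar A$ be the quotient of $A$ by the elements of degree greater than $4k-2$ and the elements killed by $L_{2k}$. We have to show that $D_{2k}x_{2k-1}=N_{2k}w_{2k-1}$ in $\bar A$.

Put $\bar S=\bar A\otimes_AS$. Then $\bar S$ vanishes above degree $4k$, and $\bar S\otimes_{\bar A}\bar S$ vanishes above degree $4k+2$. By freeness, an element of $S$ or $S\otimes_AS$ that is killed by $L_{2k}$ maps to zero in these rings.

Suppose that $r\in\Lambda_E$ has degree two and maps to zero in $S$. Then so does $j\gamma_j(r)=r\gamma_{j-1}(r)$. Therefore $\gamma_j(r)=0$ in $\bar S$ for $1\leq j\leq2k$, and also for $j>2k$ by degree. Thus $\mathfrak a$ maps to zero in $\bar S$. Under the identification $\bar A\otimes_\Lambda V=\bar S$, the element $C$ becomes $1-\exp(-\tilde\delta)$. In the same way \eqref{eq-diag} gives
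\begin{equation}\label{eq-diag2}
(v_i\otimes1-1\otimes v_i)\,\gamma_j(\tilde\delta)=0\quad\text{in }\bar S\otimes_{\bar A}\bar S\qquad(j\geq1).
\end{equation}

Let $\mathcal R$ be the ring of power series $\sum_j a_jX^j/j!$ with $a_j\in\Zp$. Substituting $\tilde\delta$ or $\tilde e$ for $X$ defines ring homomorphisms from $\mathcal R$ to $\bar S\otimes_{\bar A}\bar S$ and to $\bar S$. For $F\in\mathcal R$ with $F(0)=0$, put
\[
I(F)=(\pi_!\otimes1)F(\tilde\delta)\in\bar S.
\]
By \eqref{eq-diag2}, the kernel of the multiplication map annihilates $F(\tilde\delta)$. Hence, for even $a\in\bar S$ and $G\in\mathcal R$,
\begin{equation}\label{eq-I}
(\pi_!\otimes1)\big((a\otimes1)F(\tilde\delta)\big)=a\,I(F),\qquad I(GF)=G(\tilde e)\,I(F),\qquad I(X)=1.
\end{equation}
The element $u=I(1-\exp(-X))$ equals $1$ plus terms of positive even degree. Let $t=\sum_j t_j$, with $\deg t_j=2j$, be its inverse. By \eqref{eq-I}, the functional $a\mapsto\pi_!(ta)$ solves \eqref{eq-f} over $\bar A$. Therefore $x=\pi_!(t)$ in $\bar A$, and it remains to prove
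\begin{equation}\label{eq-t}
D_{2k}\,t_{2k}=N_{2k}\,\gamma_{2k}(\tilde e)\quad\text{in }\bar S.
\end{equation}

\emph{Step 3: computation of $t$.} The series $p\td(X)$ belongs to $\mathcal R$ by the von Staudt-Clausen theorem. By \eqref{eq-I} we have $(p\td)(\tilde e)\,u=I(pX)=p$. Thus $p\,t_{2k}=(pB_{2k})\,\gamma_{2k}(\tilde e)$, which gives \eqref{eq-t} if $p\mid D_{2k}$.

Suppose now that $p\nmid D_{2k}$. We imitate the usual argument with Adams operations (compare \cite[\S4]{madsen}). Choose $l>0$ prime to $p$ with $l^{2k}\not\equiv1\pmod p$. Let $\Psi$ be the automorphism of the even part of $\bar S$ that multiplies by $l^j$ in degree $2j$. The series $\theta=\sum_{i=0}^{l-1}\exp(-iX)$ is a unit of $\mathcal R$, and
\[
l\,\Psi(u)=I(1-\exp(-lX))=\theta(\tilde e)\,u.
\]
Hence $\Psi(t)=t\cdot(l/\theta)(\tilde e)$. Since $l-\theta$ is divisible by $1-\exp(-X)$ in $\Z[\exp(-X)]$, we can write $l/\theta-1=(1-\exp(-X))\,G$ with $G\in\mathcal R$. Then $XG=\td(lX)-\td(X)$. Computing $I(X(1-\exp(-X)))$ in two ways by \eqref{eq-I} gives $1-\exp(-\tilde e)=\tilde e\,u$ in $\bar S$. It follows that
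\[
\Psi(t)-t=t\,\tilde e\,u\,G(\tilde e)=(XG)(\tilde e).
\]
In degree $4k$ this reads $(l^{2k}-1)\,t_{2k}=(l^{2k}-1)B_{2k}\,\gamma_{2k}(\tilde e)$, and \eqref{eq-t} follows.
\end{proof}

\section{Proof of Theorem \ref{thm-upper}}\label{sec-upper}
Newton classes will show that $N'_{2k}$ kills $e_{2k-1}$. To pass from $N'_{2k}$ to $\nu_k$ we use Chern classes, through the following lemma.

\begin{lem}\label{lem-log}
Localize $\Lambda$ and $J$ at an odd prime $p$, and put $J'=\Lambda^+J$. Let $y=\sum_{j\geq1}y_j$, with $\deg y_j=2j$, satisfy $\exp(y)\equiv1\pmod J$. Let $n\geq1$, and suppose that $y_m\in p\Lambda+J'$ for every integer $m$ of the form $n/p^i$ with $i\geq1$. Then $y_n\in J$.
\end{lem}
\begin{proof}
Write $\exp(y)-1=c=\sum_jc_j$, with $c_j\in J$ of degree $2j$. Then $y=\sum_{i\geq1}(-1)^{i-1}c^i/i$. If $i\geq2$ and $i\neq p$, then $(i-1)!/i\in\Zp$, and so
\[
\frac{c^i}{i}=c\cdot\frac{(i-1)!}{i}\,\gamma_{i-1}(c)\in J'.
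\]
On even elements of $J$, the map $w\mapsto w^p/p$ is additive modulo $J^2\subset J'$. Therefore
\begin{equation}\label{eq-log}
y_j\equiv c_j+(c_{j/p})^p/p\pmod{J'},
\end{equation}
where the last term is absent if $p\nmid j$.

We claim that $w^p/p\in J'$ for every homogeneous even $w\in J\cap(p\Lambda+J')$. Such an element is a sum of an element $pw'\in J$ and of products $ab$ of homogeneous elements $a\in J$, $b\in\Lambda^+$. By additivity we may treat these separately. We have $(pw')^p/p=(pw')\cdot p^{p-2}(w')^{p-1}\in J'$. The element $(ab)^p/p$ is zero if $a$ and $b$ are odd, and equals $(p-1)!\,a^p\gamma_p(b)\in J'$ if they are even. This proves the claim.

Now let $m$ run through the integers $n/p^i$ in increasing order. For the first one, \eqref{eq-log} gives $y_m\equiv c_m\pmod{J'}$. If this congruence holds for some $m<n$, then $c_m\in p\Lambda+J'$ by hypothesis. The claim and \eqref{eq-log} then give $y_{pm}\equiv c_{pm}\pmod{J'}$. Hence $y_n\equiv c_n\pmod{J'}$, and $y_n\in J$.
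\end{proof}

We turn to Theorem \ref{thm-upper}. Put $n=2k-1$, and let $x$ be as in Proposition \ref{pro-RR}. The Hodge bundle is trivial over $B$, so \eqref{eq-index} gives
\begin{equation}\label{eq-trivial}
\phi_K(x)=1-g.
\end{equation}
The integer $n!\,D'_{2k}/D_{2k}$ is a multiple of $2\cdot n!$, and hence of $L_{2k}$. So \eqref{eq-RR} implies
\[
D'_{2k}\,n!\,x_n=N'_{2k}\,(n+1)!\,w_n\quad\text{in }A.
\]
Apply $\phi_H$. The left side vanishes by (b) and \eqref{eq-trivial}. By \eqref{eq-w} we obtain
\begin{equation}\label{eq-akita}
N'_{2k}\,e_n=0 .
\end{equation}

It suffices to prove $\nu_ke_n=0$ in $H^{2n}(B)\otimes\Zp$ for each prime $p$. By \eqref{eq-akita} we may assume that $p$ divides both $N'_{2k}$ and $n$. Then $p-1\nmid2k$, and in particular $p\geq5$. We localize at $p$.

Let $m=n/p^i$ be an integer, where $i\geq0$. Then $m$ is odd and $m+1\equiv2k\pmod{p-1}$. By Kummer's congruence,
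\[
B_{m+1}/(m+1)\in p\Zp .
\]
Since $B_2/2=1/12$ and $B_4/4=-1/120$, this forces $m\geq5$ and $m\not\equiv1\pmod{p-1}$. Thus neither $m$ nor the even number $m+1$ is a power of $p$, and so $L_{m+1}$ divides $(m-1)!$ in $\Zp$. Put $y_j=(-1)^{j-1}(j-1)!\,x_j$. Then \eqref{eq-RR} gives
\begin{equation}\label{eq-y}
y_m=(m-1)!\,B_{m+1}\,w_m\quad\text{in }A.
\end{equation}
Here $B_{m+1}\in p\Zp$, and every element of $J_0$ of degree $2m>6$ lies in $J'$. Hence $y_m\in p\Lambda+J'$.

By (b) and \eqref{eq-trivial} we have $\exp(\sum_jy_j)\equiv1\pmod J$. Lemma \ref{lem-log} now shows that $y_n\in J$. By \eqref{eq-y},
\[
\frac{B_{n+1}}{n(n+1)}\,(n+1)!\cdot\phi_H(w_n)=0,
\]
where the scalar in front of $\phi_H(w_n)$ lies in $\Zp$. Multiplying by the denominator of $B_{n+1}/(n(n+1))$ and using \eqref{eq-w}, we get $\nu_ke_n=0$. This proves Theorem \ref{thm-upper}.

\section{Proof of Theorem \ref{thm-lower}}\label{sec-lower}
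From now on $n=2k-1$, and $p$ is an odd prime. Let $\Gamma$ and $\I$ be the mapping class group and the Torelli group of a surface of genus $g$ with one boundary component, and let $G=Sp(2g,\Z)$. We pull $e_n$ and $s_n$ back to $\Gamma$ from $\Gamma_g$. We need the following results.

\begin{thm}[Gaifullin \cite{gaifullin}; see also \cite{KRW} for (2)]\label{thm-gai}\
\begin{enumerate}
\item For $i\leq g-2$, the group $H_i(\I;\Z)$ is finitely generated, and it is annihilated by $(\tau-1)^{i+1}$ for every symplectic transvection $\tau\in G$.
\item In degrees at most $(g-4)/4$, the ring $H^*(\I;\Q)$ is generated by the twisted Morita-Mumford classes. These are the values of $G$-equivariant linear maps $\bigwedge^rH^1(\Sigma_g;\Q)\to H^{2m+r-2}(\I;\Q)$, where $m,r\geq0$.
\item If $g\geq6j+1$, then $e_{2j}\neq0$ in $H^{4j}(\I;\Q)$.
\end{enumerate}
\end{thm}

Regard $B\Gamma\to BG$ as a fibration with fiber $B\I$. The Newton class in $H^{2n}(BG,*;\Z)$ pulls back to a relative class
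\[
\bar s_n\in H^{2n}(\Gamma,\I;\Z):=H^{2n}(B\Gamma,B\I;\Z).
\]
The next theorem limits its divisibility. It is proved in Section \ref{sec-cong}.

\begin{thm}\label{thm-key}
Let $g\geq16k$, let $q$ be a power of $p$ and let $b$ be an integer. If $b\,\bar s_n$ vanishes in $H^{2n}(\Gamma,\I;\Z/q)$, then $q$ divides $bn$.
\end{thm}

Granting this, we prove Theorem \ref{thm-lower}. Let $g\geq 16k$. The classes $e_n$ are compatible with the maps $\I\to\I_{g,*}\to\I_g$. In view of Theorem \ref{thm-upper}, it is enough to show that $ae_n=0$ in $H^{2n}(\I;\Z)$ implies $\nu_k\mid a$. Let $p$ be a prime factor of $\nu_k$. It is odd and does not divide $D'_{2k}$. We use coefficients in $\Zp$.

Let $\I^\pm\subset\Gamma$ be the preimage of $\{\pm1\}\subset G$. Its cohomology is the part of $H^*(\I;\Zp)$ fixed by $-1\in G$. We have $2n-1\leq(g-4)/4$, so Theorem \ref{thm-gai} (2) shows that $-1\in G$ acts on $H^{2n-1}(\I;\Q)$ as multiplication by $-1$. By Theorem \ref{thm-gai} (1), the first group in the exact sequence
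\[
H^{2n-1}(\I^\pm;\Zp)\to H^{2n}(\Gamma,\I^\pm;\Zp)\to H^{2n}(\Gamma;\Zp)\to H^{2n}(\I^\pm;\Zp)
\]
is therefore finite.

The class $ae_n$ vanishes on $\I^\pm$, so it lifts to some $\hat e\in H^{2n}(\Gamma,\I^\pm;\Zp)$. Since $p$ is odd, $s_n$ lifts uniquely to $H^{2n}(G,\{\pm1\};\Zp)$. Let $\hat s$ be the pull-back of this lift to $(\Gamma,\I^\pm)$; it restricts to $\bar s_n$ on $(\Gamma,\I)$. By \eqref{eq-GRR}, the class $N'_{2k}\hat e-aD'_{2k}\hat s$ has torsion image in $H^{2n}(\Gamma;\Zp)$. It is thus itself torsion, and
\[
c\,aD'_{2k}\,\hat s=c\,N'_{2k}\,\hat e
\]
for some integer $c\neq0$. Let $q$ be the $p$-part of $cN'_{2k}$. Then $caD'_{2k}\bar s_n$ vanishes modulo $q$, and Theorem \ref{thm-key} gives $q\mid caD'_{2k}n$. So the $p$-part of $N'_{2k}$ divides $an$, which means that the $p$-part of $\nu_k$ divides $a$. This proves Theorem \ref{thm-lower}.

\begin{proof}[Proof of the Corollary]
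The even classes are nonzero by Theorem \ref{thm-gai} (3). For $k=1,\dots,9$ the numbers $\nu_k$ are $1,1,1,1,1,691,1,3617,43867$. For $k\geq10$ we have
\[
\nu_k\geq\frac{|B_{2k}|}{2k(2k-1)}>\frac{2\,(2k-2)!}{(2\pi)^{2k}}>1 .
\]
Now apply Theorem \ref{thm-lower}.
\end{proof}

\section{Congruence subgroups of symplectic groups}\label{sec-cong}
This section is devoted to Theorem \ref{thm-key}. We shall detect $\bar s_n$ on a suspension that maps to the plus construction $BG^+$ and lifts to every congruence level. Write $G_g=Sp(2g,\Z)$, and let $G_g[r]$ be the kernel of the surjection $G_g\to Sp(2g,\Z/p^r)$.

Let $R$ be $\Z$ or $\Z/p^r$. Let $W_g(R)$ be the semisimplicial set whose $s$-simplices are the sequences of $s+1$ mutually orthogonal hyperbolic pairs in $R^{2g}$. Its set of $s$-simplices is $Sp(2g,R)/Sp(2g-2s-2,R)$. We use the following known facts.
\begin{enumerate}
\item[(S1)] The space $W_g(R)$ is $\lfloor(g-7)/2\rfloor$-connected. The stabilization map $H_i(Sp(2g,R);\Z)\to H_i(Sp(2g+2,R);\Z)$ is bijective for $g\geq2i+7$. See Mirzaii and van der Kallen \cite{MvdK}; the unitary stable rank of $R$ is at most $3$.
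\item[(S2)] For $g\geq4$, the group $Sp(2g,R)$ is perfect, and $H_2(Sp(2g,\Z/p^r);\Z)=0$ since $p$ is odd. See Stein \cite{stein}, and also \cite{FP}.
\item[(S3)] For $g\geq2$, the group $G_g[r]$ is generated by $p^r$-th powers of transvections. See Mennicke \cite{mennicke}.
\item[(S4)] Let $KSp_i=\pi_i(BSp(\infty,\Z)^+)\otimes\Zp$. For odd $i$, the map $KSp_i\to K_i(\Z)\otimes\Zp$ is injective. For $i\equiv2\pmod4$, the map $\eta_*:KSp_i\to\pi_i(BU)\otimes\Zp$ is surjective. This follows from Karoubi's work; see Feng, Galatius and Venkatesh \cite[\S1.2 and \S3]{FGV}. They state it for the $p$-completions, which is equivalent because the homotopy groups are finitely generated.
\end{enumerate}

The group $G_g$ acts by conjugation on the completed cohomology
\[
\tH^d_g=\varinjlim_rH^d(G_g[r];\F_p),
\]
and there are restriction maps $\res:\tH^d_g\to\tH^d_{g-1}$. For special linear groups, stability and triviality of the action are due to Calegari and Emerton \cite{CE}. We give a direct proof in the symplectic case.

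\begin{lem}\label{lem-res}
We have $\res(\gamma x)=\res(x)$ for all $\gamma\in G_g$ and $x\in\tH^d_g$.
\end{lem}
\begin{proof}
The stabilizer of the basis vector $a_g$ in $G_g$ is $U\rtimes G_{g-1}$, where $U$ is a Heisenberg group. It meets $G_g[r]$ in $Q[r]=U[r]\rtimes G_{g-1}[r]$, where $U[r]$ is a central extension of $p^r\Z^{2g-2}$ by $p^r\Z$. The mod $p$ cohomology of the groups $U[r]$ has direct limit zero in positive degrees. Hence inflation
\[
\tH^d_{g-1}\to\varinjlim_rH^d(Q[r];\F_p)
\]
is an isomorphism. Conjugation by $U$ commutes with the projection $Q[r]\to G_{g-1}[r]$, so $U$ acts trivially on this limit. As $\res$ factors through the limit, $\res\circ\gamma=\res$ for $\gamma\in U$.

The same argument applies to the opposite group $U'$, attached to $b_g$. The elements $\gamma$ with $\res\circ\gamma=\res$ form a subgroup, and $U$ and $U'$ generate $G_g$.
\end{proof}

\begin{pro}\label{pro-completed}
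If $g\geq3d+8$, then $\res:\tH^d_g\to\tH^d_{g-1}$ is injective and $G_g$ acts trivially on $\tH^d_g$. If $g\geq3d+9$, then $\res$ is bijective.
\end{pro}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $g\geq3d+8+i$ with $i\in\{0,1\}$. The quotient of $W_g(\Z)$ by $G_g[r]$ is $W_g(\Z/p^r)$, and both spaces are $(d+i)$-connected by (S1). Take the direct limit over $r$ of the spectral sequences
\[
H^t\big(G_g[r];C^s(W_g(\Z);\F_p)\big)\Rightarrow H^{s+t}_{G_g[r]}(W_g(\Z);\F_p).
\]
The abutment in degree $d$ is $\tH^d_g$. By Shapiro's lemma, $E_1^{s,t}$ is the space of $G_{g-s-1}$-equivariant functions $G_g\to\tH^t_{g-s-1}$ that factor through some $Sp(2g,\Z/p^r)$. Restriction to the stabilizers gives a cochain map
\[
\varinjlim_rC^s(W_g(\Z/p^r);\F_p)\otimes\tH^t_g\to E^{s,t}_1 .
\]
It is bijective in degree $s$ whenever $\tH^t_g\to\tH^t_{g-s-1}$ is bijective.

Suppose that $t<d$, $s\geq1$ and $s+t\leq d+i$. Then $g-s-1\geq2d+t+7\geq3t+9$. By induction the cochain map is bijective in degrees up to $s+1$, and so $E_2^{s,t}=0$. Thus the edge map $\tH^d_g\to E^{0,d}_2$ is injective, and it is bijective if $i=1$.

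The edge map sends $x$ to the function $\gamma\mapsto\res(\gamma x)$. By Lemma \ref{lem-res} this is the constant function $\res(x)$. Hence $\res$ is injective, and the same lemma shows that the action is trivial.

Let $i=1$ and $y\in\tH^d_{g-1}$. We have just proved that $G_{g-1}$ fixes $y$, so the constant function $y$ belongs to $E_1^{0,d}$. The differential $d_1$ sends a function $F$ to $\gamma\mapsto\pm\res(F(\sigma\gamma)-F(\gamma))$, where $\sigma$ interchanges the last two hyperbolic pairs and so centralizes $G_{g-2}$. Constant functions are therefore cocycles, and $y$ lies in the image of $\res$.
\end{proof}

For the rest of the paper $g\geq16k$ and $G=G_g$. We write $G[r]=G_g[r]$ and $\bar G_r=Sp(2g,\Z/p^r)$, and we use a functorial plus construction. Put $Y=S^2\wedge\CP^{n-1}_+$, and let $[Y]$ generate $H_{2n}(Y;\Z)$.

\begin{lem}\label{lem-Y}
There is a map $f:Y\to BG^+$ such that $\langle s_n,f_*[Y]\rangle$ is $n$ times an integer prime to $p$, and such that the composite $Y\to BG^+\to B\bar G_r^+$ is null-homotopic for every $r$.
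\end{lem}
\begin{proof}
Let $\iota$ be the linear map with $\iota(a_j)=a_j$ and $\iota(b_j)=-b_j$ for all $j$. It reverses the symplectic form. Conjugation by $\iota$ is an involution $\epsilon$ of the symplectic groups, compatible with stabilization. Under $\eta$ it corresponds to complex conjugation. In each finite rank it is inner in the general linear group.

Let a superscript $-$ denote the $(-1)$-eigenspace of $\epsilon$, or of complex conjugation, after localization at $p$. By (S4), $KSp_i^-=0$ for odd $i$. Moreover $KSp_i^-\to\pi_i(BU)^-$ is surjective for all $i$, the target being zero unless $i\equiv2\pmod4$. The complex $Y$ has only cells of even dimension, and they are attached by double suspensions. Induction over the cells, using the Puppe sequences, shows that
\[
[Y,BSp(\infty,\Z)^+]^-\to\widetilde K^0(Y)^-
\]
is surjective.

Let $\lambda$ be the Hopf bundle on $\CP^{n-1}$. The product of the Bott class with $\lambda+\bar\lambda$ lies in $\widetilde K^0(Y)^-$. As $n$ is odd, its class $s_n$ takes the value $\pm2\,n!/(n-1)!=\pm2n$ on $[Y]$. Hence for some $h\geq g$ there is a map $f_0:Y\to BSp(2h,\Z)^+$ with $\langle s_n,f_{0*}[Y]\rangle=2un$, where $p\nmid u$.

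Let $\rho:Sp(2h,\Z)\to Sp(4h,\Z)$ send $\gamma$ to $\gamma\otimes1$, acting on $\Z^{2h}\otimes\Z^2$. Here $\Z^2$ has its standard symmetric form. In the group $[Y,BSp(4h,\Z)^+]$, put
\[
f_1=\rho f_0-\rho\epsilon f_0 .
\]
Since $\rho^*s_n=2s_n$ and $\epsilon^*s_n=-s_n$, we have $\langle s_n,f_{1*}[Y]\rangle=8un$.

Choose $\alpha,\beta\in\Z/p^r$ with $\alpha^2+\beta^2=-1$. The matrix $\iota\otimes\left(\begin{smallmatrix}\alpha&-\beta\\ \beta&\alpha\end{smallmatrix}\right)$ is symplectic over $\Z/p^r$, and it conjugates the reduction of $\rho$ to that of $\rho\epsilon$. Hence $f_1$ becomes null-homotopic in $BSp(4h,\Z/p^r)^+$.

Finally, $g\geq2(2n+1)+7$. By (S1) and (S2), the map $BSp(2g,R)^+\to BSp(4h,R)^+$ is $(2n+1)$-connected for $R=\Z$ and $R=\Z/p^r$. It thus induces a bijection on homotopy classes of maps from $Y$. We take $f$ to be the class corresponding to $f_1$.
\end{proof}

Let $X_r\simeq BG[r]$ be the homotopy fiber of $BG\to B\bar G_r$, and let $F_r$ be that of $BG^+\to B\bar G_r^+$. By (S2), $F_r$ is simply connected. We convert the natural map $X_r\to F_r$ functorially into a fibration and denote its fiber by $Z_r$. This space is connected. As $r$ varies, these spaces form towers.

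The comparison of $X_r$ with $F_r$ in the next lemma follows the idea of \cite{calegari}.

\begin{lem}\label{lem-acyclic}
We have $\varinjlim_rH^t(Z_r;\F_p)=0$ for $0<t\leq2n-1$.
\end{lem}
\begin{proof}
We use coefficients in $\F_p$. Let $P_r$ be the homotopy fiber of $BG\to B\bar G_r^+$. The map $P_r\to F_r$ is acyclic. There is a fiber sequence $X_r\to P_r\to\mathcal A_r$, where $\mathcal A_r$ is the acyclic homotopy fiber of $B\bar G_r\to B\bar G_r^+$. Its monodromy factors through the conjugation action of $\bar G_r$.

Let $t\leq2n-1$. Then $g\geq3t+8$, so $G$ acts trivially on $\varinjlim H^t(X_r)$ by Proposition \ref{pro-completed}. The group $H^t(X_r)$ is finite. Hence its image in $H^t(X_{r'})$ is a trivial module for large $r'$. As $\mathcal A_{r'}$ is acyclic, it follows that
\[
\varinjlim_r H^s(\mathcal A_r;H^t(X_r))=
\begin{cases}\varinjlim_r H^t(X_r)&s=0,\\ 0&s>0.\end{cases}
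\]
By the Serre spectral sequence, $\varinjlim H^t(F_r)\to\varinjlim H^t(X_r)$ is bijective for $t\leq2n-1$ and injective for $t=2n$.

Now let $0<t\leq2n-1$, and assume the lemma in positive degrees below $t$. The Serre spectral sequences of $Z_r\to X_r\to F_r$ show that the direct limit of the sequences
\[
H^t(F_r)\to H^t(X_r)\to H^t(Z_r)\to H^{t+1}(F_r)\to H^{t+1}(X_r)
\]
is defined and exact, the third map being the transgression. The middle term therefore vanishes in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Pull the fibration $B\Gamma\to BG$ back to $X_r$ and to $Z_r$. This gives triples
\[
B\I\subset Z'_r\subset X'_r,
\]
in which $Z'_r$ is the fiber of a fibration $X'_r\to F_r$. Let $\sigma_r\in H^{2n}(X'_r,Z'_r;\Z/q)$ be the pull-back of $s_n$ under
\[
(X'_r,Z'_r)\to(F_r,*)\to(BG^+,*).
\]
These classes are compatible as $r$ varies. The restriction of $\sigma_r$ to $(X'_r,B\I)$ is the pull-back of $\bar s_n$.

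Let $t\leq2n-1$. By Theorem \ref{thm-gai} (1), $H^t(\I;\F_p)$ is finite and transvections act unipotently on it. By (S3), $G[r]$ then acts trivially on it for large $r$. The fundamental group of $Z_r$ acts through $G[r]$. So for large $r$ the spectral sequence
\[
H^s(Z_r,*;H^t(\I;\F_p))\Rightarrow H^{s+t}(Z'_r,B\I;\F_p)
\]
has constant coefficients in these rows. Lemma \ref{lem-acyclic} gives $\varinjlim H^{2n-1}(Z'_r,B\I;\F_p)=0$. By induction on $q$, the same is true with coefficients in $\Z/q$. The exact sequences of the triples now show that
\[
\varinjlim_rH^{2n}(X'_r,Z'_r;\Z/q)\to\varinjlim_rH^{2n}(X'_r,B\I;\Z/q)
\]
is injective. Since $b\bar s_n$ vanishes modulo $q$, we conclude that $b\sigma_r=0$ for some $r$.

The map $f$ of Lemma \ref{lem-Y} lifts to a based map $Y\to F_r$. Write $Y=\Sigma Y'$, and let $CY'$ be the cone on $Y'$. As the cone is contractible, the composite
\[
(CY',Y')\to(Y,*)\to(F_r,*)
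\]
lifts to a map of pairs $(CY',Y')\to(X'_r,Z'_r)$. Evaluating $b\sigma_r$ on the image of $[Y]\in H_{2n}(CY',Y';\Z)$ gives
\[
b\,\langle s_n,f_*[Y]\rangle\equiv0\pmod q.
\]
By Lemma \ref{lem-Y}, $q$ divides $bn$.
\end{proof}

\end{document}
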